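\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Long-Time Decay of Parabolic Equations with\\ Large Imaginary Random Potentials}
\author{Claude}
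\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact long-time decay rate of the heat equation with a large, rapidly oscillating, imaginary Gaussian potential in dimension $d\geq3$. We prove that $\log|u_\eps(t,x)|\sim-t\Lambda(\eps^d\log t)$ in probability, with $\Lambda$ given by an explicit variational problem. The formula covers both a fixed $\eps$, where the decay is slower than any exponential, and the crossover from homogenization as $\eps\to0$. The homogenized rate survives to times $\exp(\tau\eps^{-d})$ for some $\tau>0$ exactly when a stationary corrector exists. The main difficulty is to exclude cancellations, which we do by complex analysis. For Poissonian potentials we recover Sznitman's constant, on average over the coupling.
\end{abstract}

\section{Introduction}

A Brownian particle that collects a phase from a static random field $V$ is described by
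\begin{equation}\label{eq:main}
\partial_tu_\eps=\frac12\Delta u_\eps+\frac i\eps V\Big(\frac x\eps\Big)u_\eps,\qquad u_\eps(0,x)=f(x).
\end{equation}
This equation models diffusing spins in a random magnetic field, and also one streamwise Fourier mode of a passive scalar in a random shear flow. The phases of different paths interfere, so the solution decays. Homogenization predicts exponential decay at a deterministic rate $\sigma^2/2$. We ask how long this prediction is valid and what replaces it.

Much is known for bounded times. Gu and Bal proved homogenization of \eqref{eq:main} in $d\geq3$ \cite{GB1} and identified the fluctuations around the limit \cite{GB2}. Related equations are treated in \cite{Bal,HPP}, and critical couplings in $d=4$ are the subject of the recent papers \cite{GR,DS}. These results do not address $t\to\infty$. For real potentials that limit is classical and is governed by rare regions of the medium \cite{DV,Sz,GKM,BK,MW}. The proofs use the positivity of the Feynman--Kac weight and the variational principle for eigenvalues, and an imaginary potential destroys both. Long-time relaxation and tail states for imaginary potentials have been studied in physics \cite{ML,IS}, but we know of no rigorous determination of the decay rate.

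In Theorem \ref{thm:main} we compute this rate, with its constant, for smooth Gaussian potentials of finite range. The solution is carried by distant regions, which we call islands, where the potential dephases less than usual. The threshold at which islands start to matter depends on the dimension in the same way as the existence of a stationary corrector. Theorem \ref{thm:poisson} is a counterpart for Poissonian potentials.

For the upper bound we show that dephasing acts on approximate eigenfunctions like a real killing term. We then coarse-grain in the spirit of \cite{DV,Sz}, and pass from resolvents to semigroups by the Gearhart--Pr\"uss theorem, as is done for shear flows in \cite{Wei}. The lower bound is harder. An island lies at distance $t^{1-o(1)}$, and its contribution may be cancelled on the way there or by other islands. Deterministic unique continuation loses too much, since complex potentials allow decay like $\exp(-|x|^{4/3})$ \cite{Me}. We use two analytic deformations instead. A random shift of the potential on one island is traded for a real killing term everywhere else. This is a version of Herman's subharmonicity argument \cite{He} and of Lloyd's use of Cauchy variables \cite{Ll}. The coupling constant is then continued to zero, where the solution is positive, and Cartan's lemma carries the lower bound back.

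Section \ref{sec:results} contains the results. In Section \ref{sec:rescale} we study the variational problem and rescale the equation. Section \ref{sec:proof} reduces Theorem \ref{thm:main} to two propositions, which are proved in Sections \ref{sec:upper}--\ref{sec:cancel}. Section \ref{sec:poisson} treats the Poissonian case, and the Appendix collects four technical lemmas.

We write $\Pb,\E$ for the medium and $\E_B$ for the expectation over a standard Brownian motion. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$, convolution is $\star$, and $B(x,r)$ is a ball. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm on $L^2$, and $\psi$ is \emph{normalized} if $\|\psi\|=1$. The proofs involve a sequence indexed by $n$ and a small parameter $\eta>0$. Constants $c,C>0$ depend on neither. Constants implied by $\les$ may depend on $\eta$, and $o(\cdot)$ refers to $n\to\infty$ with $\eta$ fixed. We always assume $d\geq3$.

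\section{Problem setup and main results}\label{sec:results}

\subsection{Decay rate: Gaussian potentials}

\begin{assumption}\label{ass}
$V=\kappa\star\zeta$, where $\zeta$ is white noise on $\R^d$ and $\kappa\in C_c^\infty(B(0,r_0))$ is real with $\hat\kappa(0)\neq0$. The datum $f$ is continuous, $0\leq f\leq1$, and $f\not\equiv0$.
\end{assumption}

The solution is $u_\eps(t,x)=\E_B\{f(x+B_t)\exp(\frac i\eps\int_0^tV(\frac{x+B_s}{\eps})ds)\}$. The power spectrum of $V$ is $\hat R=|\hat\kappa|^2$. Put
\[
m(\xi)=\frac{2\hat R(\xi)}{|\xi|^2},\qquad a_0=\frac{\sigma^2}2=\frac1{(2\pi)^d}\int m(\xi)\,d\xi .
\]
For fixed $t$, the limit of $u_\eps$ found in \cite{GB1} is $u_{hom}=e^{-a_0t}e^{t\Delta/2}f$. For $\beta,a\geq0$ define
\[
J(\beta)=\frac1{2(2\pi)^d}\int\log(1+2\beta m(\xi))\,d\xi,\qquad I(a)=\sup_{\beta\geq0}\{J(\beta)-\beta a\}.
\]
With $\cE(\psi,q)=\int(\frac12|\nabla\psi|^2+q|\psi|^2)$, set for $\tau>0$
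\begin{equation}\label{eq:Lambda}
\Lambda(\tau)=\inf\Big\{\cE(\psi,q):\ \psi\in H^1(\R^d),\ \|\psi\|=1,\ q\geq0,\ \int I(q(x))\,dx\leq d\tau\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and fix $x\in\R^d$. Let $\eps_n\in(0,1]$ and $t_n\to\infty$ satisfy $\liminf_n\eps_n^d\log t_n>0$. Then
\[
\frac{\log|u_{\eps_n}(t_n,x)|}{t_n\,\Lambda(\eps_n^d\log t_n)}\to-1\qquad\text{in probability.}
\]
\end{theorem}

\begin{proposition}\label{prop:Lambda}
$\Lambda$ is positive, continuous and non-increasing, with $\Lambda(0+)=a_0$. As $\tau\to\infty$ we have $\Lambda(\tau)=\tau^{-2/d+o(1)}$ and $\tau^{2/d}\Lambda(\tau)\to\infty$. The threshold $\tau_c=\inf\{\tau>0:\Lambda(\tau)<a_0\}$ is zero for $d=3,4$ and positive for $d\geq5$.
\end{proposition}

The two extreme regimes follow at once.

\begin{corollary}
(i) For fixed $\eps\in(0,1]$ and $t\to\infty$, in probability,
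\[
\log|u_\eps(t,x)|\sim-t\Lambda(\eps^d\log t)=-t(\log t)^{-2/d+o(1)}.
\]
(ii) For fixed $\tau>0$, $t=\exp(\tau\eps^{-d})$ and $\eps\to0$, in probability,
\[
t^{-1}\log\frac{|u_\eps(t,x)|}{u_{hom}(t,x)}\to a_0-\Lambda(\tau).
\]
The limit is zero for $\tau\leq\tau_c$ and positive for $\tau>\tau_c$.
\end{corollary}

\subsection{Decay rate: Poissonian potentials}

Let $V=\sum_k\varphi(\cdot-x_k)-\int\varphi$, where $\{x_k\}$ is a Poisson process of unit intensity and $0\leq\varphi\in C_c^\infty(B(0,r_0))$, $\varphi\not\equiv0$. Let $u^g$ solve $\partial_tu=\frac12\Delta u+igVu$ with $u(0,\cdot)=1$. This is \eqref{eq:main} in microscopic variables, with $g=\eps$. Let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in a ball of unit volume, and put
\[
c_d=\lambda_dd^{-2/d},\qquad X_t(g)=-\frac{(\log t)^{2/d}}{c_d\,t}\log|u^g(t,0)|.
\]

\begin{theorem}\label{thm:poisson}
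As $t\to\infty$, we have $\Pb(X_t(g)<1-\delta)\to0$ for every real $g\neq0$ and $\delta>0$, and
\[
\int_\R|X_t(g)-1|\,\frac{dg}{\pi(1+g^2)}\to0\qquad\text{in probability.}
\]
\end{theorem}

\subsection{Remarks on the results}

Formula \eqref{eq:Lambda} has a simple reading. Lowering the local homogenized constant from $a_0$ to a profile $q$ has probability about $\exp(-\eps^{-d}\int I(q))$. About $t^d$ locations are within reach at time $t$, and the best profile among them sets the rate.

A stationary corrector exists exactly when $\hat R(\xi)|\xi|^{-4}$ is integrable \cite{GB2}. Under Assumption \ref{ass} this means $d\geq5$, which is the condition for $\tau_c>0$. A transition of a similar kind occurs for scaled real Poissonian potentials in $d\geq4$ \cite{MW}.

The constant $c_d$ is the one found by Sznitman for Brownian motion killed by Poissonian obstacles \cite{Sz}. So obstacles that only rotate the phase are, to leading order, as effective as obstacles that kill.

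We do not claim almost sure convergence, and we do not treat times with $\eps^d\log t\to0$. In the Poissonian case the lower bound on $|u^g|$ is proved only on average over $g$. In the Gaussian case no averaging over the coupling is needed.

\section{Rescaling the problem}\label{sec:rescale}

\subsection{The variational problem}

Since $J$ is concave with $J'(0)=a_0$, the function $I$ is convex, non-increasing, and vanishes exactly on $[a_0,\infty)$. We have
\begin{equation}\label{eq:log}
(1\wedge y)\log(1+\beta)\leq\log(1+\beta y)\leq(1\vee y)\log(1+\beta),
\end{equation}
and $\log(1+y)\leq C_\delta y^\delta$ for $\delta\in(0,1]$. As $\hat\kappa$ decays rapidly, $c\log(1+\beta)\leq J(\beta)\leq C_\delta\beta^\delta$. Hence
\begin{equation}\label{eq:I}
I(0+)=\infty,\qquad I(a)\leq C_\delta a^{-\delta}\quad\text{for every }\delta>0.
\end{equation}

\begin{lemma}\label{lem:var}
We have $0<\Lambda\leq a_0$, $\Lambda(s^d\tau)\geq s^{-2}\Lambda(\tau)$ for $s\geq1$, and
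\begin{equation}\label{eq:twosided}
c\,I(3\Lambda(\tau))\leq\tau\Lambda(\tau)^{d/2}\leq C\,I(\Lambda(\tau)/4).
\end{equation}
\end{lemma}

\begin{proof}
Taking $q\equiv a_0$ gives $\Lambda\leq a_0$. The scaling bound follows by replacing $(\psi,q)$ with $(s^{d/2}\psi(s\cdot),q(s\cdot))$. If an admissible pair has $\cE(\psi,q)\leq\lambda$, the Sobolev inequality gives
\[
\tfrac12\leq\int_{q\leq2\lambda}|\psi|^2\leq C\lambda\,|\{q\leq2\lambda\}|^{2/d}.
\]
So $\tau\geq c\lambda^{-d/2}I(2\lambda)$ for all $\lambda>\Lambda(\tau)$. This proves $\Lambda>0$ and the left bound. Next let $q=\lambda/2$ on a ball of radius $C\lambda^{-1/2}$ and $q=a_0$ elsewhere. This profile has energy at most $\lambda$ for a suitable $\psi$, and $\int I(q)=C\lambda^{-d/2}I(\lambda/2)$. For $\lambda=\Lambda(\tau)/2$ it cannot be admissible, which is the right bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lambda}]
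Monotonicity and the scaling bound give continuity. The behavior at infinity follows from \eqref{eq:I} and \eqref{eq:twosided}. In \eqref{eq:Lambda} we may assume $q\leq a_0$, and we write $s=a_0-q$. For $\delta>0$ the set $\{s>\delta\}$ has volume at most $d\tau/I(a_0-\delta)$. By Sobolev, $\int s|\psi|^2\leq\delta+\frac12\|\nabla\psi\|^2$ for small $\tau$. Thus $\Lambda(0+)=a_0$.

If $d\geq5$, then $\int m^2<\infty$. So $J(\beta)\geq a_0\beta-C\beta^2$ and $I(a_0-s)\geq cs^2\geq c's^{d/2}$. For small $\tau$, Sobolev gives $\int s|\psi|^2\leq\frac12\|\nabla\psi\|^2$, and $\Lambda(\tau)=a_0$.

If $d\leq4$, then $\int m^2=\infty$. The convex function $a_0\beta-J(\beta)$ is therefore $\gg\beta^2$ as $\beta\to0$, and $I(a_0-s)=o(s^2)$. Take $q=a_0-s$ on a ball of radius $Cs^{-1/2}$ and $q=a_0$ elsewhere. The energy is below $a_0$, while $\int I(q)=o(s^{2-d/2})\to0$ as $s\to0$.
\end{proof}

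The next lemma localizes a test function and cuts off large values of $q$.

\begin{lemma}\label{lem:trunc}
For $\eta\in(0,\frac14)$ there are $M_0,M\geq3$ with the following property. Let $q\geq0$, and let $\psi$ be normalized with $\cE(\psi,q\wedge M)\leq\frac32$. Then there is a normalized $\psi_1\geq0$ such that $E=\{\psi_1>0\}$ lies in $\{\psi\neq0\}$ and in one of the cubes $M_0(k/2+[0,1]^d)$, $k\in\Z^d$, and
\[
\cE(\psi_1,q\wedge M)\leq\cE(\psi,q\wedge M)+C\eta,\qquad|E\cap\{q\geq M\}|\leq\eta.
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\sum\vartheta_k^2=1$ subordinate to these cubes, with $\sum|\nabla\vartheta_k|^2\leq CM_0^{-2}\leq\eta$. By the IMS localization formula, one normalized piece $\psi'$ of $\psi$ has energy at most $\cE(\psi,q\wedge M)+\eta\leq2$. Let $s=\eta M_0^{-d/2}$. The function $(|\psi'|-s)_+$ has norm at least $1-\eta$, and we let $\psi_1$ be its normalization. Finally, $|\{|\psi'|>s,\ q\geq M\}|\leq2/(Ms^2)\leq\eta$ for large $M$.
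\end{proof}

\subsection{Natural units}

We drop the index $n$, put $\tau=\eps^d\log t$, and define
\[
b=\Lambda(\tau)^{-1/2},\quad h=\frac\eps b,\quad T=\frac t{b^2},\quad\nu=\frac{d\tau}{b^d},\quad N=d\log t=\nu h^{-d},\quad I_b(q)=I\Big(\frac q{b^2}\Big).
\]
Here $b$ is the size of an island, and $c\leq b\leq1/h$. By \eqref{eq:I}, \eqref{eq:twosided} and $\tau\geq c$, we have $c\leq\nu\leq C_\delta b^\delta$ for every $\delta>0$. Since $N\to\infty$, it follows that
\begin{equation}\label{eq:N}
h\to0,\qquad ch^{-d}\leq N\leq C_\delta h^{-d-\delta},\qquad T^d=e^{(1+o(1))N}.
\end{equation}
In particular, every fixed power of $1/h$ or $N$ is $T^{o(1)}$. In the new units Lemma \ref{lem:var} gives $I_b(3)\leq C\nu$ and
\begin{equation}\label{eq:one}
\inf\Big\{\cE(\psi,q):\|\psi\|=1,\ \int I_b(q)\leq s\nu\Big\}\geq s^{-2/d}\qquad(s\geq1),
\end{equation}
with equality for $s=1$.

The function $u_\eps(b^2s,x+by)$ solves $\partial_su=\frac12\Delta u+iWu$ with datum $f_b(y)=f(x+by)$, where $W$ has the law of $(b/h)V(\cdot/h)$. From now on $\zeta$ is the white noise in the new variables, so that
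\[
W=\kappa_h\star\zeta,\qquad\kappa_h(y)=bh^{-1-d/2}\kappa(y/h).
\]
For this field $m$ and $J$ become $m_h(\xi)=b^2h^dm(h\xi)$ and $J_h(\beta)=h^{-d}J(b^2h^d\beta)$. Thus
\begin{equation}\label{eq:Jh}
\sup_{\beta\geq0}\{J_h(\beta)-\beta q\}=h^{-d}I_b(q).
\end{equation}

We also fix an intermediate scale $\rho$:
\[
\theta=\frac1{2d+4},\qquad\alpha=\frac\theta{d+6},\qquad\ell=h^{-\alpha},\qquad\rho=h\ell.
\]
Tile $\R^d$ by cubes $Q$ of side $\rho$, called cells. Let $\cO$ be an open cube made of cells, with $(-10T,10T)^d\subset\cO\subset(-11T,11T)^d$. Operators on $\cO$ carry Dirichlet conditions, and functions are extended by zero. For a bounded complex potential $U$ on $\cO$, set
\[
v[U]=\big(e^{T(\frac12\Delta+U)}f_b\big)(0)=\E_B\Big\{f_b(B_T)e^{\int_0^TU(B_s)ds};\ B_s\in\cO\text{ for }s\leq T\Big\}.
\]
The path leaves $\cO$ with probability at most $Ce^{-50T}$. So Theorem \ref{thm:main} is equivalent to
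\begin{equation}\label{eq:goal}
X:=-T^{-1}\log|v[iW]|\to1\qquad\text{in probability.}
\end{equation}
Note that $X\geq0$. We will use $\|e^{s(\frac12\Delta+U)}\|_{L^2\to L^\infty}\leq Ce^{s\sup\Re U}$ for $s\geq1$.

\section{Proof of the main theorem}\label{sec:proof}

One half of \eqref{eq:goal} is the following.

\begin{proposition}\label{prop:upper}
For every $\delta>0$, $\Pb(X<1-\delta)\to0$.
\end{proposition}

For the other half we introduce a killing term outside a ball $D=B(0,r)$. Let $0\leq\chi_0\leq1$ equal $1$ on $D$ and $0$ outside $B(0,r+h^{1/4})$, with $|\nabla\chi_0|\leq h^{-1/4}$. Put $\mathsf e=\chi_0/\hat\kappa_h(0)$ and $\chi=\kappa_h\star\mathsf e$. Adding $y\mathsf e$ to the noise adds $y\chi$ to $W$, and
\[
\|\mathsf e\|^2\les h^{2-d},\qquad\|\chi-\chi_0\|_\infty\leq C_1h^{3/4}.
\]
Define $K=h^{-1/2}$ and $\Xi=1+C_1h^{3/4}-\chi$. Then
\begin{equation}\label{eq:Xi}
0\leq\Xi\leq2,\qquad K\Xi\leq2C_1h^{1/4}\text{ on }D,\qquad\Xi\geq1\text{ outside }B(0,r+h^{1/4}).
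\end{equation}
A subscript $j\in\R^d$ on a function or an event denotes its translate by $j$.

\begin{proposition}\label{prop:island}
Let $\eta>0$ be small and $L=T^{1-\eta/8}$. Every subsequence has a further subsequence along which the following holds. There are a fixed radius $r$ and events $\cA$, determined by the noise in $B(0,r+2)$, such that
\begin{align}
&\Pb(\cA)\geq e^{-(1-\eta+o(1))N},\label{eq:cost}\\
&\sup_{|j|\leq L}\Pb\Big(|v[iW-K\Xi_j]|<e^{-(1+C\eta)T}\ \Big|\ \cA_j\Big)\to0.\label{eq:nocancel}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta$ and work along a subsequence given by Proposition \ref{prop:island}.

\emph{Step 1: planting an island does not change the law.} Choose $j$ uniformly in $\mathcal J=(2r+5)\Z^d\cap B(0,L)$. Sample $\zeta$ from $\Pb(\cdot\,|\cA_j)$, and let $Y$ be an independent Cauchy variable of scale $K$. We claim that the law $\tilde\Pb$ of $\zeta+Y\mathsf e_j$ is within $o(1)$ of $\Pb$ in total variation.

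Conditioning on $|Y|\leq h^{-3/4}$ changes $\tilde\Pb$ by $O(h^{1/4})$. For such a value $y$ of $Y$, the shift $\varsigma=y\mathsf e_j$ has $\|\varsigma\|^2\les h^{1/2-d}=o(N)$. By the Cameron--Martin formula, the law of $\zeta+\varsigma$ given $j$ has density
\[
p_{j,y}(\zeta)=\Pb(\cA)^{-1}1_{\cA_j}(\zeta-\varsigma)\,e^{\zeta(\varsigma)-\|\varsigma\|^2/2}.
\]
H\"older's inequality and \eqref{eq:cost} give
\[
\E\,p_{j,y}^2=\Pb(\cA)^{-2}\,\E\big\{1_{\cA_j}e^{\zeta(\varsigma)+\|\varsigma\|^2/2}\big\}\leq\Pb(\cA)^{-1-\eta/2}e^{o(N)}\leq e^{(1-\eta/2+o(1))N}.
\]
The averages $p_j$ of $p_{j,y}$ over $y$ obey the same bound. Under $\Pb$ they have mean one, and they are independent because they depend on the noise in disjoint balls. Since $|\mathcal J|=e^{(1-\eta/8+o(1))N}$, the density $|\mathcal J|^{-1}\sum_jp_j$ tends to $1$ in $L^2(\Pb)$. This proves the claim.

\emph{Step 2: trading the shift for killing.} Given $(j,\zeta)$, the function $F(z)=v[iW-z\Xi_j]$ is entire, and $|F|\leq1$ for $\Re z\geq0$. A constant imaginary potential changes only the phase, so $|F(iy)|=|v[i(W+y\chi_j)]|$ for real $y$. The Poisson inequality in the right half-plane reads
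\[
\log|F(K)|\leq\int_\R\log|F(iy)|\,\frac{K\,dy}{\pi(K^2+y^2)}.
\]
Let $\tilde X$ be the value of $X$ at the noise $\zeta+Y\mathsf e_j$, and let $\mathcal S=\{|F(K)|\geq e^{-(1+C\eta)T}\}$. This event depends only on $(j,\zeta)$, and its probability tends to one by \eqref{eq:nocancel}. The last display says that $\E\{\tilde X\,|\,j,\zeta\}\leq1+C\eta$ on $\mathcal S$.

\emph{Step 3: conclusion.} We have $\tilde X\geq0$. By Step 1 and Proposition \ref{prop:upper}, $\tilde X\geq1-\eta$ with probability tending to one. Hence
\[
\E\{(\tilde X-1+\eta)_+1_{\mathcal S}\}\leq C\eta+o(1).
\]
Markov's inequality and Step 1 give $\Pb(X>1+\delta)\leq C\eta/\delta+o(1)$. As $\eta$ and the initial subsequence were arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Resolvent estimate, proof of Proposition \ref{prop:upper}}\label{sec:upper}

\subsection{Dephasing acts as killing}

For a cell $Q$, let $Q^\circ$ be the concentric open cube of side $\rho-2r_0h\geq\rho/2$. On $Q^\circ$ the potential depends only on the noise in $Q$. Write
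\[
\|F\|_{-1}=\sup\Big\{\Big|\int Fg\Big|:g\in H_0^1(Q^\circ),\ \|\nabla g\|\leq1\Big\},\qquad q_Q=\frac2{|Q|}\inf_{a\in\R}\|W-a\|_{-1}^2.
\]
Call $Q$ \emph{tame} if $|\nabla W|\leq\rho^{-3-\theta}$ on $Q^\circ$. With $M$ from Lemma \ref{lem:trunc}, let $q^*=q_Q\wedge M$ on tame cells and $q^*=0$ on the others. The next lemma is deterministic.

\begin{lemma}\label{lem:kill}
Let $H=-\frac12\Delta-iW$ on $\cO$ and $\delta\in(0,\frac13)$. Suppose that $\cE(\psi,q^*)\geq(1-\delta)\|\psi\|^2$ for all $\psi\in H_0^1(\cO)$. If $\rho$ is small in terms of $M$ and $\delta$, then $\|e^{-sH}\|\leq C_\delta e^{-(1-3\delta)s}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
We use the Gearhart--Pr\"uss theorem in its quantitative form \cite{Pr,HS}. It states that if $e^{-sH}$ is a contraction semigroup on a Hilbert space, $\lambda\in[0,1]$, and $\|(H-z)^{-1}\|\leq1/\delta$ for $\Re z\leq\lambda$, then $\|e^{-sH}\|\leq C_\delta e^{-\lambda s}$. Since $H$ has compact resolvent, it suffices to rule out a normalized $w$ in its domain with
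\[
\Re z\leq1-3\delta,\qquad p:=(H-z)w,\qquad\|p\|\leq\delta.
\]
For such a $w$, taking real parts gives
\begin{equation}\label{eq:real}
\tfrac12\|\nabla w\|^2=\Re z+\Re\langle p,w\rangle\leq1-2\delta,
\end{equation}
and in particular $|\Re z|\leq1$.

Let $w_Q\in H_0^1(Q^\circ)$ solve $\Delta w_Q=\Delta w$ in $Q^\circ$, and put $\psi=w-\sum_Qw_Q$. Then
\begin{equation}\label{eq:orth}
\|\nabla w\|^2=\|\nabla\psi\|^2+\sum_Q\|\nabla w_Q\|^2,\qquad\|\nabla w_Q\|=\|\Delta w\|_{-1},\qquad\|\psi-w\|\leq C\rho.
\end{equation}
Fix a tame cell. Let $(w)_Q$ be the mean of $w$ on $Q$, and put
\[
F=W+\Im z,\qquad\mu=\rho^2\|F\|_{L^\infty(Q^\circ)},\qquad\tilde q=\frac2{|Q|}\|F\|_{-1}^2\geq q_Q.
\]
We have $-\frac12\Delta w=iFw+(\Re z)w+p$. Poincar\'e's inequality gives $\|F(w-(w)_Q)\|_{-1}\leq C\mu\|\nabla w\|_{L^2(Q)}$, and therefore
\begin{equation}\label{eq:cell}
(2\tilde q|Q|)^{1/2}|(w)_Q|\leq\|\nabla w_Q\|+C\mu\|\nabla w\|_{L^2(Q)}+C\rho\big(\|w\|_{L^2(Q)}+\|p\|_{L^2(Q)}\big).
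\end{equation}

Suppose $\mu>\rho^\theta$. By tameness, $F$ has constant sign and $|F|\geq\mu/(2\rho^2)$ on a ball in $Q^\circ$ of radius $c\rho^{1+2\theta}$. Testing with a bump on this ball yields
\[
\tilde q^{1/2}\geq c\mu\rho^{-2-d/2}\rho^{(1+2\theta)(1+d/2)}=c\mu\rho^{-1/2}.
\]
Thus in all cases $\mu\,(1\wedge\sqrt{M/\tilde q})\leq C_M\rho^\theta$. Multiplying \eqref{eq:cell} by $1\wedge\sqrt{M/\tilde q}$, we obtain
\[
(2q^*|Q|)^{1/2}|(w)_Q|\leq\|\nabla w_Q\|+C_M\rho^\theta\big(\|w\|_{H^1(Q)}+\|p\|_{L^2(Q)}\big).
\]
This holds trivially on the cells that are not tame. Now square and sum over $Q$. Since $q^*\leq M$, replacing $(w)_Q$ by $\psi$ costs $C_M\rho$. With \eqref{eq:orth} and \eqref{eq:real} we get
\[
(1-\delta)(1-C\rho)^2\leq\cE(\psi,q^*)\leq\tfrac12\|\nabla w\|^2+C_M\rho^\theta\leq1-2\delta+C_M\rho^\theta,
\]
which is false for small $\rho$.
\end{proof}

\subsection{The cost of weak dephasing}

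\begin{lemma}\label{lem:small}
For large $n$ and all $s>0$,
\[
\Pb(q_Q\leq s)\leq\exp\big(-(1-\eta)\ell^dI_b(s/(1-\eta))\big).
\]
\end{lemma}

\begin{proof}
The argument is of Berezin--Lieb type \cite{Be,Li}. Let $\mathcal H$ be the space of mean-zero functions in $H_0^1(Q^\circ)$, with norm $\|\nabla g\|$. For any real orthonormal basis $(g_k)$ of $\mathcal H$ we have $|Q|q_Q=2\sum_k(\int Wg_k)^2$. This has finite mean, so we can choose a basis that makes the Gaussians $\int Wg_k$ independent. Then $2\E(\int Wg_k)^2=\int m_h\,d\pi_k$, where $d\pi_k=(2\pi)^{-d}|\xi|^2|\hat g_k|^2d\xi$ is a probability measure. By Jensen's inequality,
\[
-\log\E e^{-\beta|Q|q_Q}=\frac12\sum_k\log\Big(1+2\beta\int m_h\,d\pi_k\Big)\geq\frac12\int\log(1+2\beta m_h)\sum_kd\pi_k.
\]
Now $\sum_k|\hat g_k(\xi)|^2$ is the supremum of $|\hat g(\xi)|^2/\|\nabla g\|^2$ over complex $g\in\mathcal H$. Center $Q$ at $0$, and fix $\phi\in C_c^\infty((-\frac12,\frac12)^d)$ with $(\int\phi)^2\geq(1-\eta/3)\int\phi^2>0$. Take $g=\phi(y/\rho)(e^{i\xi\cdot y}-a)$ with $a=\hat\phi(-\rho\xi)/\hat\phi(0)$, which has mean zero. Since $a\to0$ as $\rho|\xi|\to\infty$, we find
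\[
|\xi|^2\sum_k|\hat g_k(\xi)|^2\geq(1-\eta/2)|Q|\qquad\text{for }\rho|\xi|\geq C_\eta.
\]
The remaining frequencies have $|h\xi|\leq C_\eta/\ell$. By \eqref{eq:log} and $J(\beta)\geq c\log(1+\beta)$, they carry a fraction $o(1)$ of $J_h(\beta)$, uniformly in $\beta$. So $\E e^{-\beta|Q|q_Q}\leq e^{-(1-\eta)|Q|J_h(\beta)}$. Conclude with Chernoff's bound and \eqref{eq:Jh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
If a cell is not tame, then $|\nabla V|\geq\ell^{-3}\rho^{-\theta}\geq\ell^{d+2}$ somewhere in the corresponding microscopic cube of side $\ell$. This has probability at most $C\ell^d\exp(-c\ell^{2d+4})$. By \eqref{eq:I} we have $I_b(\eta)\leq\ell$ for large $n$, so this probability is less than $\exp(-\ell^dI_b(\eta))$.

On cells with $q^*<M$, let $q^+$ be the smallest multiple of $\eta$ strictly above $q^*$. On the other cells let $q^+=\infty$, with $I_b(\infty)=0$. The values of $q^+$ on different cells are independent. By Lemma \ref{lem:small}, each value $s$ has probability at most $2\exp(-(1-\eta)\ell^dI_b(s/(1-\eta)))$.

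A cube $\mathcal C$ from Lemma \ref{lem:trunc} meets $\les\rho^{-d}=o(N)$ cells. So $q^+$ has $e^{o(N)}$ possible profiles on it, and
\[
\Pb\Big(\int_{\mathcal C}I_b\Big(\frac{q^+}{1-\eta}\Big)>(1+3\eta)\nu\Big)\leq e^{o(N)-(1-\eta)(1+3\eta)N}\leq e^{-(1+\eta)N}.
\]
At most $e^{(1+o(1))N}$ such cubes meet $\cO$. With probability tending to one, the integral is at most $(1+3\eta)\nu$ for all of them. Assume that this is so.

Let $\psi\in H_0^1(\cO)$ be normalized with $\cE(\psi,q^*)\leq1$, and take $\psi_1$ and $E$ from Lemma \ref{lem:trunc}. Define $q=q^+/(1-\eta)$ on $E\cap\{q^*<M\}$, $q=3$ on the rest of $E$, and $q=a_0b^2$ outside $E$. Then
\[
\int I_b(q)\leq(1+3\eta)\nu+\eta I_b(3)\leq(1+C\eta)\nu,\qquad\cE(\psi_1,q)\leq\cE(\psi,q^*)+C\eta.
\]
By \eqref{eq:one}, $\cE(\psi,q^*)\geq1-C\eta$. So Lemma \ref{lem:kill} applies with $\delta=C\eta$, and
\[
|v[iW]|\leq C\|e^{-(T-1)H}\|\,|\cO|^{1/2}\les T^{d/2}e^{-(1-3C\eta)T}.
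\]
Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\section{Construction of an island, proof of \eqref{eq:cost}}\label{sec:island}

\subsection{The profile}

Write $\lambda_1(q)$ for the principal Dirichlet eigenvalue of $-\frac12\Delta+q$ in $D$.

\begin{lemma}\label{lem:profile}
Along a subsequence there are a fixed ball $D=B(0,r)$ and functions $q_n:D\to[0,M]$, converging weakly-$*$ to some $q_\infty$, with
\[
\int_DI_b(q_n)\leq(1-\eta)\nu,\qquad\lambda_1(q_\infty)\leq1+C\eta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:one} there is a pair $(\psi,q)$ with $\int I_b(q)\leq\nu$ and energy at most $1+\eta$. Apply Lemma \ref{lem:trunc}. Then $\cE(\psi_1,q\wedge M)\leq1+C\eta$ and
\[
\int_EI_b(q\wedge M)\leq\nu+\eta I_b(3)\leq(1+C\eta)\nu.
\]
On the ball $B(0,r_n)$ of volume $|E|$, take the symmetric decreasing rearrangement of $\psi_1$ and the symmetric increasing rearrangement of $(q\wedge M)|_E$. The integral of $I_b$ is unchanged. The energy does not increase, by the P\'olya--Szeg\H o and Hardy--Littlewood inequalities.

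The radii are bounded above by $CM_0$, and below by Poincar\'e's inequality. So we may assume $r_n\to r_\infty>0$. Contract both functions to the ball of radius $r=(1-C'\eta)r_\infty$ and renormalize the test function. For a suitable $C'$, the resulting $q_n$ satisfies the first bound and $\lambda_1(q_n)\leq1+C\eta$. Pass to a weak-$*$ limit and use Rellich's theorem.
\end{proof}

Extend $q_n$ by $M$ outside $D$. Let $\cQ$ be the set of cells meeting $D$, and let $\bar q_Q$ be the mean of $q_n$ on $Q$. These means, viewed as a function on $D$, also converge weakly-$*$ to $q_\infty$. By convexity of $I$ and $I_b(M)\leq C\nu$,
\begin{equation}\label{eq:sumcost}
\sum_{Q\in\cQ}|Q|I_b(\bar q_Q)\leq(1-\eta+o(1))\nu.
\end{equation}

\subsection{The event}

We use a corrector of finite range. Let $\rho_0=h\sqrt\ell$. Let $\omega$ be the rescaling to $B(0,\rho_0)$ of a fixed smooth radial probability density whose Fourier transform is nonnegative. Let $G$ be the Green's function of $-\frac12\Delta$. By Newton's theorem, $G_*=G-G\star\omega$ is supported in $B(0,\rho_0)$, and $\|G_*\|_{L^1}\leq C\rho_0^2$. Put
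\begin{equation}\label{eq:corr}
\Phi=G_*\star W,\qquad\overline W=\omega\star W,\qquad\text{so that}\qquad W=-\tfrac12\Delta\Phi+\overline W.
\end{equation}
Fix an integer $k$ with $\vartheta:=d/(2k+d)\leq\alpha/2$. Let $\cA$ be the event that
\begin{itemize}
\item[(A1)] $\frac12\int_Q|\nabla\Phi|^2\leq(1+2\eta)|Q|\bar q_Q$ for all $Q\in\cQ$;
\item[(A2)] $\|\overline W\|_{L^2(D)}\leq h$;
\item[(A3)] $h^l|\nabla^lW|\leq b\ell/h$ on $B(0,r+1)$ for $0\leq l\leq k+1$.
\end{itemize}

Each constraint defines a closed symmetric convex set. By the Gaussian correlation inequality \cite{Ro}, the probability of an intersection of such sets is at least the product of their probabilities. Condition (A3) says that the derivatives of $V$ up to order $k+1$ are at most $\ell$ on a ball of radius $(r+1)/h$. Its probability tends to one.

For (A1), the field $\nabla\Phi/\sqrt2$ has range $\rho_0+r_0h=o(\rho)$ and power spectrum $(1-\hat\omega)^2m_h\leq m_h$. Let $A=\frac12\int_Q|\nabla\Phi|^2$. Lemma \ref{lem:hadamard} gives $-\log\E e^{-\beta A}\leq|Q'|J_h(\beta)$, where $|Q'|=(1+o(1))|Q|$. Apply Lemma \ref{lem:tilt} with $x=|Q'|\bar q_Q$. By \eqref{eq:Jh}, the constraint on $Q$ has probability at least
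\[
\frac\eta4\exp\big(-\cI_Q-\sqrt{8\cI_Q/\eta}\big),\qquad\cI_Q=|Q'|h^{-d}I_b(\bar q_Q).
\]
By \eqref{eq:sumcost}, $\sum\cI_Q\leq(1-\eta+o(1))N$. There are $o(N)$ cells, so $\sum\sqrt{\cI_Q}=o(N)$ by Cauchy--Schwarz. The product of these probabilities is at least $e^{-(1-\eta+o(1))N}$.

For (A2), the power spectrum of $\overline W$ is at most $Ch^{-1}|\hat\omega|^2$. Let $A$ be the integral of $\overline W^2$ over a cube containing $D$. Lemma \ref{lem:hadamard} gives $-\log\E e^{-\beta A}\les\rho_0^{-d}(\beta/h)^\delta$ for any fixed $\delta\in(0,1)$. In Lemma \ref{lem:tilt} with $x=h^2/2$ we then have $\cI\les(\rho_0^{-d}h^{-3\delta})^{1/(1-\delta)}$. This is $o(h^{-d})$ for small $\delta$, because $\rho_0=h^{1-\alpha/2}$. So (A2) has probability $e^{-o(N)}$, and \eqref{eq:cost} is proved.

We record two consequences of $\cA$, valid for large $n$ and any fixed compact set $D'\subset D$:
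\begin{equation}\label{eq:Phi}
|\nabla\Phi|\leq h^{-1/10}\text{ on all }Q\in\cQ,\qquad\|\Phi\|_{L^2(D')}\leq h^{1/2}.
\end{equation}
Indeed, consider $(\nabla\Phi)(h\,\cdot)$ on a unit cube inside $Q/h$. Its $L^2$ norm is $\les\ell^{d/2}$ by (A1), and its $C^k$ norm is $\les b\ell^2$ by (A3). By interpolation its supremum is $\les\ell^{d/2}(b\ell^2)^\vartheta\leq\ell^{d/2+1}\ll h^{-1/10}$. For the second bound, write $\Phi=(\Phi-\omega\star\Phi)+G_*\star\overline W$. On $D'$ the first term is at most $\rho_0h^{-1/10}$, and the second has norm at most $C\rho_0^2h$.

\section{Absence of cancellation, proof of \eqref{eq:nocancel}}\label{sec:cancel}

\subsection{The principal eigenvalue of an island}

For $0\leq p\leq(1+2\eta)q_\infty$, let $S^p$ be the Dirichlet operator $e^{\frac12\Delta-p}$ on $L^2(D)$, extended by zero to $L^2(\R^d)$. Let $\cK$ be the set of these operators. In the next lemma we translate the island to the origin, so the box is $\cO-j$.

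\begin{lemma}\label{lem:norm}
Let $H_g=-\frac12\Delta+K\Xi-igW$ on $\cO-j$. Then $\operatorname{dist}(e^{-H_g},\cK)\to0$ in operator norm, uniformly over $|j|\leq L$, $g\in[0,1]$, and smooth real $W$ satisfying {\rm(A1)--(A3)}.
\end{lemma}

\begin{proof}
Take any sequence of such data, with operators $H_n$. After passing to a subsequence, $g\to g_\infty$. By (A1), we may also assume that the cell means of $\frac12|\nabla\Phi|^2$ converge weakly-$*$ on $D$ to some $\tilde p\leq(1+2\eta)q_\infty$. Put $p=g_\infty^2\tilde p$. Since $S^p$ is compact, it suffices to prove the following. If $\|f_n\|\leq1$ and $f_n\rightharpoonup f_\infty$, then $e^{-H_n}f_n\to S^pf_\infty$ strongly along a subsequence.

For $\phi\in C_c^\infty(D)$ let $\phi_n=\phi e^{ig\Phi}$. By \eqref{eq:corr},
\[
H_n\phi_n=e^{ig\Phi}\Big[-\tfrac12\Delta\phi+\tfrac{g^2}2|\nabla\Phi|^2\phi-ig\nabla\Phi\cdot\nabla\phi-ig\overline W\phi+K\Xi\phi\Big].
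\]
We check the terms one at a time.
\begin{itemize}
\item By \eqref{eq:Phi}, the bracket without its last two terms is $\les h^{-1/5}$, and $\|e^{ig\Phi}-1\|_{L^2(\operatorname{supp}\phi)}\leq h^{1/2}$. So the prefactor can be dropped.
\item The last two terms tend to zero in $L^2$, by (A2) and \eqref{eq:Xi}.
\item $\nabla\Phi\cdot\nabla\phi=\nabla\cdot(\Phi\nabla\phi)-\Phi\Delta\phi\to0$ in $H^{-1}$.
\item Replacing $|\nabla\Phi|^2$ by its cell means makes an error $\les\rho h^{-1/5}$ in $H^{-1}$, by Poincar\'e's inequality.
\end{itemize}
Thus $\phi_n\to\phi$ in $L^2$, and $H_n\phi_n\to(-\frac12\Delta+p)\phi$ strongly in $H^{-1}(\R^d)$.

Let $w_n(s)=e^{-sH_n}f_n$. Its norm is non-increasing in $s$, and
\begin{equation}\label{eq:energy}
\int_0^1\Big(\|\nabla w_n\|^2+2K\int\Xi|w_n|^2\Big)ds\leq1.
\end{equation}
Along a subsequence, $w_n\rightharpoonup w$ in $L^2(0,1;H^1(\R^d))$. Since $K\to\infty$, the limit vanishes outside $D$, so $w\in L^2(0,1;H_0^1(D))$. We can pass to the limit in
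\[
\int w_n(s)\phi_n=\int f_n\phi_n-\int_0^s\!\!\int w_n\,H_n\phi_n.
\]
It follows that $w$ is the solution of $\partial_sw=\frac12\Delta w-pw$ in $D$ with datum $f_\infty|_D$, and that $w_n(s)\rightharpoonup w(s)$ in $L^2(D)$ for each $s$.

By Fatou's lemma, for almost every $s$ the integrand in \eqref{eq:energy} is bounded along a subsequence. Along it, $w_n(s)\to w(s)$ strongly in $L^2(\R^d)$, by Rellich's theorem and \eqref{eq:Xi}. Hence $\liminf\|w_n(1)\|\leq\|w(s)\|$. Letting $s\uparrow1$ gives $\liminf\|w_n(1)\|\leq\|w(1)\|$. Together with weak convergence, this gives strong convergence along a subsequence.
\end{proof}

The operators $S^p$ are self-adjoint and nonnegative. Their top eigenvalue $e^{-\lambda_1(p)}$ is simple and at least $e^{-1-C\eta}$. The Dirichlet eigenvalues are weakly-$*$ continuous in $p$, so by compactness the spectral gap of $S^p$ is at least $4\gamma$ for some $\gamma>0$.

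Now let $\|S-S^p\|\leq\gamma$. The resolvent of $S$ is bounded by $1/\gamma$ on the circles $|z-e^{-\lambda_1(p)}|=2\gamma$ and $|z|=e^{-\lambda_1(p)}-2\gamma$. Integrating over them shows that $S$ has a unique eigenvalue $\mu(S)$ of maximal modulus, that it is simple, and that
\begin{equation}\label{eq:power}
|\mu(S)|\geq e^{-1-C\eta}-\|S-S^p\|,\qquad\|S^k\|\les|\mu(S)|^k\quad\text{for all }k\geq1.
\end{equation}
In particular $\mu(S)$ is holomorphic along holomorphic families of such operators.

\subsection{Switching off the potential}

\begin{lemma}\label{lem:switch}
Let $|j|\leq L$, and let $W$ satisfy {\rm(A1)--(A3)} around $j$. Suppose that $W=W_1+W_2$ with $W_1,W_2$ real, and that on $\cO$
\begin{equation}\label{eq:good}
\|W_2\|_\infty\leq T^{-2},\qquad\|W\|_\infty\leq L/10,\qquad\sup_y\|W\|_{L^d(\cO\cap B(y,1))}\leq C_2\sqrt N/h.
\end{equation}
Then, for large $n$, the set of $g\in[0,1]$ with $|v[i(gW_1+W_2)-K\Xi_j]|<e^{-(1+C\eta)T}$ has Lebesgue measure at most $Ce^{-N^2}$.
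\end{lemma}

\begin{proof}
For complex $g$ let $S_g=\exp(\frac12\Delta-K\Xi_j+i(gW_1+W_2))$.

\emph{Step 1: a complex neighborhood.} The H\"older and Sobolev inequalities give $\|W_1w\|\leq C(\sqrt N/h)\|w\|_{H^1}$. Let $\delta=c_\eta h/\sqrt N$, and let $|g-g_0|\leq\delta$ with $g_0\in[0,1]$. If $c_\eta$ is small, the energy estimate shows that solutions of the equation with parameter $g$ satisfy $\int_0^1\|w(s)\|_{H^1}^2ds\leq C\|w(0)\|^2$. By Duhamel's formula,
\[
\|S_g-e^{-H_{g_0}}\|\leq C|g-g_0|\sqrt N/h+CT^{-2}\leq\gamma/2,
\]
where $H_{g_0}$ is the operator of Lemma \ref{lem:norm}, translated back to $j$. So \eqref{eq:power} applies to $S_g$. With $k=\lfloor T\rfloor-1$, the function
\[
\Psi(g)=\mu(S_g)^{-k}\,v[i(gW_1+W_2)-K\Xi_j]
\]
is holomorphic within distance $\delta$ of $[0,1]$. We use \eqref{eq:power} for the first $k$ units of time and the $L^2\to L^\infty$ bound for the rest. This gives $|\Psi|\les e^{2\|W_1\|_\infty}|\cO|^{1/2}$, so $|\Psi|\leq e^L$ for large $n$.

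\emph{Step 2: positivity at $g=0$.} Let $H^0=-\frac12\Delta+K\Xi_j$. Let $\varphi_0\geq0$ be its normalized ground state and $\mu_0=\|e^{-H^0}\|$. By \eqref{eq:Xi} we have $1\les\mu_0\leq1$. Hence $\|\varphi_0\|_\infty\les1$, and $\varphi_0^2$ has mass $\les1/K$ outside $D_1=B(j,r+1)$. So $\int_{D_1}\varphi_0\gtrsim1$.

Since $K\Xi_j\leq2K$, the kernel of $e^{-LH^0}$ is at least $e^{-2KL-CL}$ between points of $B(0,2L)$. Moreover $f_b\geq c$ on a ball of radius $ch$ within distance $C$ of the origin. Split $[0,T]$ into intervals of lengths $L$, $T-2L$ and $L$. This gives
\[
v[-K\Xi_j]\geq e^{-5KL}\big\langle1_{D_1},e^{-(T-2L)H^0}1_{D_1}\big\rangle\geq e^{-6KL}\mu_0^k.
\]
The phase $\int_0^TW_2(B_s)ds$ is at most $1/T$ in modulus, so $|v[iW_2-K\Xi_j]|\geq\frac12v[-K\Xi_j]$. Also $|\mu(S_0)|\leq\mu_0$, because $|S_0w|\leq e^{-H^0}|w|$. Therefore $|\Psi(0)|\geq e^{-7KL}$.

\emph{Step 3: propagation.} Apply Lemma \ref{lem:cartan} to $e^{-L}\Psi$, with $s=8KL$ and $A=N^2$. By \eqref{eq:N} and $d\geq3$,
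\[
1/\delta\les\sqrt N/h\les h^{1/2}N=o(\log T).
\]
So for $g\in[0,1]$ outside a set of measure $Ce^{-N^2}$,
\[
\log|\Psi(g)|\geq-8KLN^2e^{C/\delta}=-T^{1-\eta/8+o(1)}.
\]
For $g\in[0,1]$, Lemma \ref{lem:norm} and \eqref{eq:power} give $|\mu(S_g)|\geq e^{-1-C\eta}-o(1)$. The lemma follows.
\end{proof}

\subsection{Returning to coupling one}

It remains to pass from most values of $g$ to $g=1$. The Gaussian measure absorbs a change of $g$ in finitely many directions.

Let $l=2d+2$. Cover the $1$-neighborhood of $\cO$ by a grid of mesh $T^{-l}$. Let $\zeta_1$ be the projection of $\zeta$ on the span of the indicators of the grid cubes, a space of dimension at most $CT^{d(l+1)}$. Put $\zeta_2=\zeta-\zeta_1$ and $W_i=\kappa_h\star\zeta_i$. Write $\zeta_1=\varrho\,\Theta$ with $\|\Theta\|=1$. The radius $\varrho$ is independent of $(\Theta,\zeta_2)$. It has a chi distribution, whose density is bounded by $1$.

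We first check that, outside an event of probability $Ce^{-2N}$, the bounds \eqref{eq:good} hold and $\varrho\leq T^{C_3}$.
\begin{itemize}
\item On $\cO$, each derivative of $W_2$ has variance at most $T^{-2l+o(1)}$. Sobolev embedding gives $\E\|W_2\|_\infty^2\leq T^{d-2l+o(1)}$. So the first bound in \eqref{eq:good} fails with probability at most $T^{-3d+o(1)}$.
\item The bounds on $\|W\|_\infty$ and $\varrho$ follow from Gaussian tails.
\item The norm $\|W\|_{L^d(B(y,2))}$ has mean at most $Cb/h$. By Young's inequality it is a $Cb$-Lipschitz function of the noise. By Gaussian concentration it exceeds $Cb(h^{-1}+\sqrt N)\leq C_2\sqrt N/h$ with probability at most $e^{-4N}$. Take a union bound over $CT^d$ such balls.
\end{itemize}

Let $\mathcal B$ be the event that $\cA_j$ and all these bounds hold, but $|v[iW-K\Xi_j]|<e^{-(1+C\eta)T}$. Fix $(\Theta,\zeta_2)$, and let $\mathcal B'\subset(0,T^{C_3}]$ be the set of radii for which $\mathcal B$ occurs. For $\varrho_0\in\mathcal B'$, apply Lemma \ref{lem:switch} to the potential with radius $\varrho_0$. Then $gW_1+W_2$ is exactly the potential with radius $g\varrho_0$, so
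\[
|\mathcal B'\cap[0,\varrho_0]|\leq C\varrho_0e^{-N^2}.
\]
Letting $\varrho_0$ approach $\sup\mathcal B'$ gives $\Pb(\mathcal B)\leq CT^{C_3}e^{-N^2}$. Since $\Pb(\cA_j)\geq e^{-N}$ for large $n$, the conditional probability in \eqref{eq:nocancel} is at most
\[
Ce^N\big(e^{-2N}+T^{C_3}e^{-N^2}\big)\to0.
\]
This completes the proof of Proposition \ref{prop:island}.

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

Fix $g\neq0$ and rescale with $h^2=c_d(\log t)^{-2/d}$, $T=h^2t$ and $W=gh^{-2}V(\cdot/h)$. Then $N=d\log t=\nu h^{-d}$, where $\nu=\lambda_d^{d/2}$ is the volume of the ball with principal eigenvalue $1$. Use cells of side $\rho=h\ell$, now with $\ell$ large and fixed, and define $\cO$ and $q^*$ as before.

As $h\to0$, the probability that a cell is tame tends to one. Also, $q_Q$ is $h^{-2}$ times a variable whose law does not depend on $h$. So $\Pb(q^*<M\text{ on }Q)$ tends to the probability that $V$ is constant on a cube $Q_1$ of side $\ell-2r_0$.

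Let $Q_2$ be the concentric cube of side $\ell-4r_0$. For any configuration, at most one $y\in Q_2$ makes $V+\varphi(\cdot-y)$ constant on $Q_1$. Indeed, the difference of two such translates of $\varphi$ would be constant on $Q_1$ with integral zero, hence zero. By Mecke's formula, $V$ is almost surely not constant on $Q_1$ when $Q_2$ contains a Poisson point. Thus, for $\ell$ large and then $h$ small,
\[
\Pb(q^*<M\text{ on }Q)\leq e^{-(1-\eta)\ell^d}.
\]

The cells are independent. If $\ell$ is large, the cells meeting a cube $\mathcal C$ of Lemma \ref{lem:trunc} have at most $e^{\eta N/8}$ subsets. The union bound of Section \ref{sec:upper} shows that, with probability tending to one, $|\mathcal C\cap\{q^*<M\}|\leq(1+3\eta)\nu$ for all $\mathcal C$ meeting $\cO$. The set $E$ in Lemma \ref{lem:trunc} then has volume at most $(1+C\eta)\nu$. By the Faber--Krahn inequality, $\cE(\psi,q^*)\geq1-C\eta$ for all normalized $\psi\in H_0^1(\cO)$. Lemma \ref{lem:kill} now gives the first assertion.

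For the second, let $V^+=V+\int\varphi\geq0$ and $F(z)=\E_B\exp(iz\int_0^tV^+(B_s)ds)$. This function is holomorphic in the upper half-plane, continuous up to the boundary, and bounded by one. For real $g$ we have $|F(g)|=|u^g(t,0)|$. Sznitman's theorem \cite[Chapter 4]{Sz} states that, almost surely,
\[
\log\E_B\exp\Big(-\int_0^tV^+(B_s)ds\Big)\sim-c_d\,t(\log t)^{-2/d}.
\]
That is, $\log F(i)\sim-T$. Let $\pi_0$ be the standard Cauchy law. The Poisson inequality gives
\[
\int X_t\,d\pi_0\leq-T^{-1}\log F(i)\to1.
\]
Since $X_t\geq0$, the first assertion and dominated convergence give $\E\int(1-X_t)_+d\pi_0\to0$. The identity $|X_t-1|=X_t-1+2(1-X_t)_+$ finishes the proof.

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:jensen}
Let $\mathsf A\geq0$ be of trace class on a Hilbert space with orthonormal basis $(e_k)$. Then $\log\det(1+\mathsf A)\leq\sum_k\log(1+\langle e_k,\mathsf Ae_k\rangle)$.
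\end{lemma}

\begin{proof}
This is Hadamard's inequality. Apply Jensen's inequality to the spectral measure of each $e_k$.
\end{proof}

\begin{lemma}\label{lem:hadamard}
Let $Z=\mathsf k\star\zeta$, where $\mathsf k$ is smooth, real, possibly vector valued, and supported in $B(0,s)$. Let $Q$ be a cube of side $a$, and let $Q'$ be the concentric cube of side $a'=a+2s$. Then
\[
-\log\E\exp\Big(-\beta\int_Q|Z|^2\Big)\leq\frac{|Q'|}{2(2\pi)^d}\int\log\big(1+2\beta|\hat{\mathsf k}(\xi)|^2\big)d\xi.
\]
\end{lemma}

\begin{proof}
The left side is $\frac12\log\det(1+2\beta\mathsf A)$, where $\langle e,\mathsf Ae\rangle=\int_Q|\mathsf k\star e|^2$ for $e\in L^2(Q')$. Use Lemma \ref{lem:jensen} with the basis $e_\xi=|Q'|^{-1/2}e^{i\xi\cdot y}$, $\xi\in\xi_0+(2\pi/a')\Z^d$. On $Q$ we have $\mathsf k\star e_\xi=\hat{\mathsf k}(\xi)e_\xi$, so $\langle e_\xi,\mathsf Ae_\xi\rangle\leq|\hat{\mathsf k}(\xi)|^2$. Average over $\xi_0\in[0,2\pi/a')^d$.
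\end{proof}

\begin{lemma}\label{lem:tilt}
Let $A=\sum\mu_kZ_k^2$, with independent standard Gaussians $Z_k$ and summable $\mu_k\geq0$. For $x>0$ put $\cI=\sup_{\beta\geq0}\{-\log\E e^{-\beta A}-\beta x\}$. Then, for $\eta\in(0,1]$,
\[
\Pb(A\leq(1+\eta)x)\geq\frac\eta4\exp\big(-\cI-\sqrt{8\cI/\eta}\big).
\]
\end{lemma}

\begin{proof}
The supremum is attained at some $\beta$. Let $d\Pb^*=e^{-\beta A}d\Pb/\E e^{-\beta A}$. Then $\E^*A\leq x$ and $\beta\E^*A=\beta x$. With $y_k=2\beta\mu_k/(1+2\beta\mu_k)$,
\[
\cI=\frac12\sum\big(-\log(1-y_k)-y_k\big)\geq\frac14\sum y_k^2=\frac12\operatorname{Var}^*(\beta A).
\]
By the Markov and Chebyshev inequalities, the event $\{A\leq(1+\eta)x,\ \beta(A-x)\geq-\sqrt{8\cI/\eta}\}$ has $\Pb^*$-probability at least $\eta/2-\eta/4$. Finally, $d\Pb/d\Pb^*=e^{\beta(A-x)-\cI}$.
\end{proof}

\begin{lemma}\label{lem:cartan}
Let $\Psi$ be holomorphic with $|\Psi|\leq1$ within distance $\delta\leq1$ of $[0,1]$, and let $|\Psi(0)|\geq e^{-s}$. Then, for $A\geq1$,
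\[
\big|\{g\in[0,1]:\log|\Psi(g)|<-Ae^{C/\delta}s\}\big|\leq Ce^{-A}.
\]
\end{lemma}

\begin{proof}
Let $a=\delta/6$. Cartan's minimum modulus theorem \cite[Lecture 11]{Le} gives the following. If $g_0\in[0,1]$, $\log|\Psi(g_0)|\geq-s_0$ and $\epsilon\in(0,1)$, then
\[
\log|\Psi|\geq-Cs_0(1+\log(1/\epsilon))
\]
on $[g_0-a,g_0+a]$, outside a set of length at most $2\epsilon a$. With $\epsilon=1/10$ we find a point of $[g_0+a/2,g_0+a]$ where $\log|\Psi|\geq-Cs_0$. Starting from $0$ and iterating, we cover $[0,1]$ by at most $C/\delta$ intervals of radius $a$. At their centers $\log|\Psi|\geq-e^{C/\delta}s$. Apply the theorem again on each of them, with $\epsilon=e^{-A}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bal} G. Bal, Homogenization with large spatial random potential, \emph{Multiscale Model. Simul.} 8 (2010).
\bibitem{Be} F. A. Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR Izv.} 6 (1972).
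\bibitem{BK} M. Biskup and W. K\"onig, Long-time tails in the parabolic Anderson model with bounded potential, \emph{Ann. Probab.} 29 (2001).
\bibitem{DS} Y. Deng and H. Shen, The four-dimensional Anderson model: a case study for critical SPDEs, arXiv:2607.10105.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{GR} S. Gabriel and T. Rosati, Fluctuations in the weakly coupled 4D Anderson Hamiltonian, arXiv:2602.22509.
\bibitem{GKM} J. G\"artner, W. K\"onig and S. Molchanov, Almost sure asymptotics for the continuous parabolic Anderson model, \emph{Probab. Theory Related Fields} 118 (2000).
\bibitem{GB1} Y. Gu and G. Bal, Weak convergence approach for parabolic equations with large, highly oscillatory, random potential, arXiv:1304.5005.
\bibitem{GB2} Y. Gu and G. Bal, Fluctuations of parabolic equations with large random potentials, arXiv:1312.0238.
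\bibitem{HPP} M. Hairer, E. Pardoux and A. Piatnitski, Random homogenisation of a highly oscillatory singular potential, \emph{Stoch. PDE Anal. Comput.} 1 (2013).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.
\bibitem{He} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983).
\bibitem{IS} A. V. Izyumov and B. D. Simons, Optimal fluctuations and tail states of non-Hermitian operators, \emph{Phys. Rev. Lett.} 83 (1999).
\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.
\bibitem{Li} E. H. Lieb, The classical limit of quantum spin systems, \emph{Comm. Math. Phys.} 31 (1973).
\bibitem{Ll} P. Lloyd, Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, \emph{J. Phys. C} 2 (1969).
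\bibitem{MW} F. Merkl and M. V. W\"uthrich, Phase transition of the principal Dirichlet eigenvalue in a scaled Poissonian potential, \emph{Probab. Theory Related Fields} 119 (2001).
\bibitem{Me} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR Sb.} 72 (1992).
\bibitem{ML} P. P. Mitra and P. Le Doussal, Long-time magnetization relaxation of spins diffusing in a random field, \emph{Phys. Rev. B} 44 (1991).
\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984).
\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014).
\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{Wei} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate, \emph{Sci. China Math.} 64 (2021).
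\end{thebibliography}

\end{document}
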